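\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Pm}{\mathcal P}
\newcommand{\sg}{\mathsf g}
\newcommand{\st}{\mathsf t}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Local Constraints and Physical States\\ in Supersymmetric Gowdy Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize $N=1$ supergravity on the Gowdy $T^3$ midisuperspace, keeping every
inhomogeneous mode and imposing the constraints at every point. For the polarized
model we derive the supersymmetric constraint to all orders in the gravitino, find
its local quantum corrections, prove that the operator algebra closes without
anomaly, and determine all normalizable solutions. They form a Hilbert space and
evolve unitarily between any two symmetric Cauchy surfaces. For the unpolarized
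model we construct a global canonical transformation that turns the local
constraints into momenta. It leads to a physical Hilbert space with a unitary
action of the double cover of $SL(2,\mathbb R)$. This second result is obtained in
the Heisenberg picture only.
\end{abstract}

\maketitle

%**************************************************
\section{Introduction}

Quantum cosmology replaces the constraints of canonical gravity by those of a
symmetric sector, where one may hope to solve them. In a homogeneous sector only
finitely many constraints survive. In a midisuperspace there is still a set of
constraints at each point of a line or a surface. Operator products are then
singular, and the consistency of the quantum constraints has to be established.

In supergravity the central role belongs to the supersymmetric constraint, whose
anticommutator yields the Hamiltonian and diffeomorphism constraints
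\cite{tei,pil,death}. In the full theory there are no physical states of finite
fermion number \cite{cfop}, although a formal solution has been proposed
\cite{cg}. For the homogeneous Bianchi IX model, Damour and Spindel obtained a
closed operator algebra and described its solutions \cite{ds}.

The Gowdy $T^3$ models \cite{gow} are the simplest inhomogeneous cosmologies.
They were brought into quantum supergravity by Mac\'{\i}as, Quevedo and S\'anchez
\cite{mqs}. Mac\'{\i}as, Camacho, Kunz and L\"ammerzahl \cite{mckl} then reported
physical states in both the polarized and the unpolarized case. They imposed the
integral of the supersymmetric constraint over the inhomogeneous direction and
represented the gravitino by finite matrices. The resulting wave functions depend
on at most four real variables and are not normalizable. Whether the local
constraints are consistent and have solutions was therefore left open.

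Several neighbouring problems are better understood. Nicolai and Samtleben found
the classical constraint algebra of maximal supergravity reduced to two dimensions
\cite{ns}. Dilaton supergravity with matter has been treated by path integrals, in
an expansion in matter loops \cite{bgk}. The bosonic Gowdy models have been
quantized after gauge fixing \cite{mena}. In the polarized case a rescaling of the
field makes the evolution unitary along the areal foliation \cite{ccm}. Embedding
variables \cite{rt} and classical Dirac observables \cite{torre,nsj} are also
known for these models.

When local constraints are kept as operators, Schwinger terms appear. Kucha\v r
showed how to cancel them for a massless scalar field on a cylinder, by adding a
potential that depends on the embedding \cite{kuc}. This method was made rigorous
in \cite{tv} and applied to bosonic dilaton gravity in \cite{bjl}. Related work
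treats null surfaces \cite{fk,tw}. Its extension to gravitational waves is not
automatic: for cylindrical waves in the standard Fock representation, evolution
between general slices fails to be unitary \cite{cv}.

In this work we solve the local constraints of supersymmetric Gowdy cosmology.
For the polarized model we give the constraint operators explicitly, show that
their algebra has no anomaly, and find all their normalizable solutions
(Result~1). To our knowledge this has not been done before for an inhomogeneous
sector of four--dimensional supergravity with propagating gravitons. For the
unpolarized model we first bring the constraints into an equivalent abelian form
and then solve them (Result~2). In both cases the states have a positive norm and
contain arbitrarily many gravitons and gravitini.

Section~\ref{s2} recalls the canonical theory, and Section~\ref{s3} solves the
Lorentz constraint. Section~\ref{s4} introduces canonical variables for the Gowdy
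models, and Section~\ref{s5} computes their supersymmetric constraint. The
physical states are constructed in Section~\ref{s6}. We close with some remarks on
the scope of the results.

%**************************************************
\section{Canonical form of $N=1$ supergravity}
\label{s2}

We use the chiral canonical formulation \cite{jac} in the time gauge. Let $e^a_i$
be the triad, $e$ its determinant and $E^i_a=e\,e^i_a$. The gravitino is an
anticommuting Weyl spinor $\psi_i$, with frame components $\psi_a$. The Pauli
matrices are $\sigma_a$, and $\sigma_{ab}=\frac12[\sigma_a,\sigma_b]$. The
symplectic potential and the supersymmetric constraint are
\begin{equation}
\Theta=\int\big(-K^a_i\,\delta E^i_a-ie\,\psi_a^\dagger\sigma_{ab}\,e_b^i\,
\delta\psi_i\big),\qquad
S=e\,\sigma_{ab}\big(\nabla_a+\tfrac12K_{ac}\sigma_c\big)\psi_b .
\label{start}
\end{equation}
Here $K_{ac}=e_a^iK_i^c$, the derivative $\nabla$ is torsion free, and the bracket
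in $S$ is the self--dual covariant derivative. These expressions hold to all
orders in the gravitino, because the torsion is contained in the complex field
$K$. The constraints $S$ and $S^\dagger$, together with the Lorentz, Hamiltonian
and diffeomorphism constraints, are first class \cite{tei,pil,jac}. We put
$\hbar=1$ and take $8\pi G$ equal to the coordinate area of the symmetry torus.

To obtain real variables, write $\delta e^b=M_{bc}e^c$ and define
\begin{equation}
\Pi_{bc}=e(K_{bc}-\delta_{bc}K_{dd}),\qquad \phi_a=e^{1/2}\psi_a,\qquad
\varpi_c=-i\phi_a^\dagger\sigma_{ac}.
\end{equation}
Since $e^{1/2}e^i_c\delta\psi_i=\delta\phi_c+M_{bc}\phi_b-\frac12M_{dd}\phi_c$,
we have
\begin{equation}
\Theta=\int(p_{bc}M_{bc}+\varpi_c\,\delta\phi_c),\qquad
\Pi_{bc}=p_{bc}-\varpi_c\phi_b+\tfrac12\delta_{bc}\,\varpi_d\phi_d .
\label{real}
\end{equation}
The reality condition is that $p_{bc}$ be real. The identity
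$\sigma_{ab}\sigma_c=i\epsilon_{abc}+\sigma_a\delta_{bc}-\sigma_b\delta_{ac}$
gives
\begin{equation}
e^{1/2}S=e^{3/2}\sigma_{ab}\nabla_a\psi_b
+\tfrac12\big(\Pi_{ab}\,\sigma_a\phi_b+i\epsilon_{abc}\Pi_{ac}\,\phi_b\big).
\label{S}
\end{equation}

%**************************************************
\section{The Lorentz constraint}
\label{s3}

The rotations left by the time gauge act as $\delta e^b=\Omega_{bc}e^c$ and
$\delta\psi_i=\frac14\Omega_{bc}\sigma_{bc}\psi_i$. Their generator vanishes when
\begin{equation}
\Pi_{cb}=\Pi_{bc}+\tfrac12\varpi_d\,\sigma_b\sigma_c\,\phi_d,\qquad b<c .
\label{lor}
\end{equation}
This constraint is algebraic, and we solve it before quantization. Every oriented
triad can be rotated uniquely into upper triangular form with positive diagonal.
In this gauge $M_{bc}=0$ for $b>c$, so only the $p_{bc}$ with $b\le c$ occur in
$\Theta$. Equations (\ref{real}) and (\ref{lor}) express all the $\Pi_{bc}$ in
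(\ref{S}) through these momenta and the gravitino.

%**************************************************
\section{The Gowdy $T^3$ models}
\label{s4}

Let $(x,y,\theta)$ be coordinates on $T^3$, and let all fields depend on
$\theta\in[0,2\pi]$ only. A prime denotes $\partial_\theta$ and $\oint$ the
integral over $\theta$. The spinors may be periodic or antiperiodic in $\theta$.

The $d\theta$ components of $e^1$ and $e^2$ can be removed locally by
$\theta$--dependent translations of $x$ and $y$, so they do not enter the
constraints. The Gowdy models are defined by the vanishing of their conjugate
momenta, the twists: $p_{13}=p_{23}=0$. This also solves the diffeomorphism
constraints along $x$ and $y$. The triad reduces to
\begin{equation}
e^1=\rho^{1/2}e^{P/2}(dx+Q\,dy),\qquad e^2=\rho^{1/2}e^{-P/2}dy,\qquad
e^3=e^{\beta}d\theta,
\end{equation}
where we write $\beta=\gamma-\frac14\ln\rho$.

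As in \cite{ds}, we use $\nu_a=\sigma_a\phi_a$ (no sum). We define the spinors
\begin{equation}
\lambda=\sqrt{2\rho}\,(\nu_1+\nu_2),\qquad \chi=\nu_2-\nu_1,\qquad
\eta=\sqrt{2/\rho}\,\big[\nu_3+\tfrac14(\nu_1+\nu_2)\big],
\end{equation}
and label their upper and lower components by $+$ and $-$. The field $\chi$ is the
part of the gravitino with helicity $\pm3/2$ about the $\theta$ direction. The
momenta are parametrized by
\begin{gather}
p_{33}=-\tau,\qquad p_{11}-p_{22}=2\pi_P,\qquad p_{12}=e^{-P}\pi_Q,\nonumber\\
p_{11}+p_{22}=-2\rho w-\tfrac12\tau
+\tfrac i2(\lambda^\dagger\eta-\eta^\dagger\lambda).
\label{mom}
\end{gather}
Using $\varpi_c\delta\phi_c=-i\sum_{a\ne c}\nu_a^\dagger\delta\nu_c$, we find
\begin{equation}
\Theta=\oint\Big[-\tau\,\delta\gamma-w\,\delta\rho+\pi_P\delta P+\pi_Q\delta Q
+\tfrac i2\big(\chi^\dagger\delta\chi-\eta^\dagger\delta\lambda
-\lambda^\dagger\delta\eta\big)\Big].
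\label{theta}
\end{equation}
It is convenient to set
\begin{equation}
A_\pm=w\pm\gamma',\qquad B_\pm=\tau\pm\rho' .
\end{equation}
The expanding cosmologies, in which the gradient of the area $\rho$ is timelike,
are those with $\rho>0$ and $B_\pm>0$. We work in this sector throughout.

Following \cite{rt}, we introduce embedding variables. Put $\ell=\oint\tau$ and
$\tau=\ell/2\pi+r'$ with $r$ periodic, and let
\begin{equation}
X^\pm=\rho\pm\Big(\frac{\ell\theta}{2\pi}+r\Big),\qquad B_\pm=\pm X^{\pm\prime}.
\end{equation}
The $X^\pm$ are the null coordinates of a spacelike circle, or slice, in the half
$t>0$ of a flat cylinder of circumference $\ell$. Up to an exact form, the first
two terms of (\ref{theta}) equal
\begin{equation}
\bar\gamma\,\delta\ell-\tfrac12\oint(A_+\delta X^++A_-\delta X^-),
\label{emb}
\end{equation}
where $\bar\gamma$ is the mean value of $\gamma$.

The constant mode of $r$ is not a function on the original phase space. We include
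it as a variable, let $A_\pm$ be arbitrary, and add the constraint
\begin{equation}
\oint(A_+-A_-)=0,
\label{shift}
\end{equation}
which generates the shifts $X^\pm\to X^\pm\pm c$. For fixed $\ell$ the slices form
a convex set. We call $X_0$ the slice with $\rho=1$ and $r=0$.

%**************************************************
\section{The supersymmetric constraint}
\label{s5}

The connection forms are $\omega_{12}=-\frac12e^PQ'd\theta$ and
$\omega_{m3}=e^{-\beta}b_{mn}e^n$ for $m,n=1,2$, where
$2b_{11}=\rho'/\rho+P'$, $2b_{22}=\rho'/\rho-P'$ and $2b_{12}=2b_{21}=e^PQ'$.
The first term of (\ref{S}) is therefore
\begin{equation}
\rho\sigma_3\Big(\partial_\theta-\frac{\beta'}2+\frac{\rho'}{4\rho}
-\frac i4\sigma_3e^PQ'\Big)(\nu_1+\nu_2)-\frac{\rho'}2\sigma_3\nu_3
+\frac\rho4\sigma_3\big(P'-i\sigma_3e^PQ'\big)(\nu_1-\nu_2).
\end{equation}
The second term is
\begin{equation}
\tfrac12p_{33}\nu_3+\tfrac14(p_{11}+p_{22})(\nu_1+\nu_2)
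+\tfrac12\big(\pi_P-i\sigma_3e^{-P}\pi_Q\big)(\nu_1-\nu_2)+\tfrac12C,
\label{second}
\end{equation}
where $C$ is the cubic term produced by the bilinears in (\ref{real}) and
(\ref{lor}). For the rescaled constraint $G=-2(2e/\rho)^{1/2}S$ we obtain
\begin{gather}
G_\pm=\mp2\lambda_\pm'+\big(A_\pm+\tfrac i2e^PQ'\big)\lambda_\pm+B_\pm\eta_\pm
+Z_\pm\chi_\pm+G^{(3)}_\pm,\label{Ggen}\\
Z_\pm=\sqrt{2/\rho}\,\Big[\pi_P\pm\tfrac12\rho P'
\mp i\big(e^{-P}\pi_Q\pm\tfrac12\rho\,e^PQ'\big)\Big].\nonumber
\end{gather}
The cubic term $G^{(3)}_\pm$ contains only $\rho$ and undifferentiated fermions.
The densitized Hamiltonian constraint and the diffeomorphism constraint combine
into
\begin{equation}
T_\pm=-B_\pm A_\pm\pm B_\pm'+\tfrac12|Z_\pm|^2+\text{fermionic terms}.
\label{Tgen}
\end{equation}
This information will suffice for the unpolarized model.

For the polarized model we need $G^{(3)}_\pm$ explicitly. The condition $Q=0$
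alone is not preserved by supersymmetry. The consistent truncation is the fixed
set of the reflection $y\to-y$, which acts on spinors by complex conjugation. On
this set $Q=\pi_Q=0$, all $\nu_a$ are real, and so is $G$.

Let $\mu_c=\sum_{a\neq c}\nu_a$. Then $\varpi_c=-i\mu_c^T\sigma_c$ and
$\varpi_d\phi_d=0$. For a pair $b<c$, let $d$ be the third index and
$\Sigma=\sigma_b\sigma_c$. Equations (\ref{real})--(\ref{lor}) give, without
summation convention,
\begin{gather}
\Pi_{bc}=-i\mu_c^T\Sigma\nu_b,\qquad
\Pi_{cb}-\Pi_{bc}=\tfrac i2\big(\mu_b^T\Sigma\nu_b+\mu_c^T\Sigma\nu_c
-\mu_d^T\Sigma\nu_d\big),\\
C=\sum_c i(\mu_c^T\nu_c)\nu_c+\sum_{b<c}\Sigma\big[\Pi_{bc}(\nu_c-\nu_b)
+(\Pi_{cb}-\Pi_{bc})(\nu_d-\nu_b)\big].
\end{gather}
With $(u,v,n)=(\nu_1,\nu_2,\nu_3)$, the contributions to $C_+/i$ are
\begin{align*}
\text{first sum:}\quad&-u_+u_-(v_-+n_-)+v_+(u_-v_--v_-n_-)+n_+(u_-+v_-)n_-,\\
(b,c)=(1,2):\quad&v_+u_-n_-+u_+v_-n_--n_+(u_-+v_-)n_-,\\
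(1,3):\quad&-u_+(u_-n_-+2v_-n_-+u_-v_-)-v_+u_-n_-+n_+u_-v_-,\\
(2,3):\quad&u_+u_-(n_-+v_-)-v_+u_-n_--n_+u_-v_- .
\end{align*}
Their sum is $-(u_++v_+)(u_-+v_-)n_--(u_+-v_+)u_-v_-$, and $C_-$ follows by
exchanging $+$ and $-$. In (\ref{second}), the first of these two terms cancels
against the bilinear in $p_{11}+p_{22}$. What remains is
\begin{equation}
G^{(3)}_\pm=\frac{i}{2\rho}\,\kappa\,\chi_\pm,\qquad
\kappa=\chi_+\lambda_++\chi_-\lambda_- .
\label{cubic}
\end{equation}

We next pass to the rescaled field $\xi=\sqrt{\rho/2}\,P$ of \cite{ccm}. The
required transformation is the supersymmetric version of the change from Rosen to
Brinkmann coordinates in a plane wave, cf.\ \cite{prt}. With $\alpha=\xi/2\rho$,
it reads
\begin{gather}
\tilde\chi=\chi-\alpha\lambda,\qquad
\tilde\eta=\eta-\alpha\chi+\tfrac12\alpha^2\lambda,\qquad
\tilde\gamma=\gamma+\frac{\xi^2}{4\rho},\nonumber\\
\pi_\xi=\sqrt{2/\rho}\,\pi_P+\alpha\tau+\frac{i\kappa}{2\rho},\qquad
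\tilde w=w+\alpha\pi_\xi+\frac{i\alpha\kappa}{2\rho}.
\end{gather}
The fermionic part of $\Theta$ equals its tilded form plus
$i\kappa\,\delta\alpha$, and this term is absorbed by $\pi_\xi$ and $\tilde w$.
Hence (\ref{theta}) keeps its form, with $\pi_\xi\delta\xi$ in place of
$\pi_P\delta P$. Setting $J_\pm=\pi_\xi\pm\xi'$, we have
\begin{equation}
Z_\pm=J_\pm-\alpha B_\pm-\frac{i\kappa}{2\rho},\qquad
A_\pm=\tilde A_\pm-\alpha J_\pm\pm\alpha^2\rho'-\frac{i\alpha\kappa}{2\rho}.
\end{equation}
We insert these relations and (\ref{cubic}) into (\ref{Ggen}) and drop the tildes.
The exact constraint of the polarized model is
\begin{equation}
G_\pm=\mp2\lambda_\pm'+\lambda_\pm A_\pm+B_\pm\eta_\pm+J_\pm\chi_\pm
-\frac{\lambda_\pm}{8\rho^2}\big(B_\mp\xi^2+2i\xi\chi_\mp\lambda_\mp\big).
\label{Gpol}
\end{equation}

%**************************************************
\section{Physical states}
\label{s6}

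The constraints do not contain $\bar\gamma$, so $\ell$ can be held fixed while we
solve them.

\subsection{The polarized model}

\subsubsection{The constraint operators}

We represent $\xi$, $\pi_\xi$ and $\chi_\pm$ on the Fock space $\F$ of a massless
scalar field and a massless Majorana field on the circle, with
$[\xi,\pi_\xi]=i\delta$ and $\{\chi_\pm,\chi_\pm\}=\delta$. The zero modes
$(q,p_q)$ of the scalar act on $L^2(\mathbb R)$. Colons denote normal ordering of
the oscillators and symmetric ordering of the zero modes. Let $N$ be $1+q^2+p_q^2$
plus the oscillator energy. We write $\D$ for the common domain of all powers of
$N$ and $\D'$ for its antidual, so that $\D\subset\F\subset\D'$.

Define
\begin{equation}
\sg_\pm=J_\pm\chi_\pm,\qquad
\st_\pm=\tfrac12:\!J_\pm^2\!:\pm\, i:\!\chi_\pm\chi_\pm'\!:+\,c_0 ,
\end{equation}
where $c_0=0$ for periodic spinors and $c_0=-1/16\pi$ for antiperiodic ones.
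Smeared fields, such as $\st[f]=\oint f\st$, preserve $\D$. They obey the
super--Virasoro relations with central charge $3/2$. In the $+$ sector these read
\begin{gather}
\{\sg(\theta_1),\sg(\theta_2)\}=2\st\,\delta(\theta_1-\theta_2)
-\frac1{2\pi}\delta''(\theta_1-\theta_2),\nonumber\\
\tfrac i2[\st[f],\sg]=f\sg'+\tfrac32f'\sg,\qquad
\tfrac i2[\st[f],\st]=f\st'+2f'\st-\frac{f'''}{8\pi}.
\label{svir}
\end{gather}
Here and below, the $-$ sector follows by $\theta\to-\theta$. The operator
$\Pm=\frac12\oint(\st_+-\st_-)$ is the difference of the oscillator levels of the
two sectors.

A wave function $\Psi[X,\lambda]$ is a formal power series in $\lambda_\pm$. Its
coefficients are $\D'$--valued functions of the slice $X$, and equations are read
order by order in $\lambda$. Continuity and differentiability in $X$ refer to
smooth families of slices with finitely many parameters. According to
(\ref{theta}) and (\ref{emb}),
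\begin{equation}
A_\pm=2i\frac{\delta}{\delta X^\pm},\qquad
\eta_\pm=-\frac{\delta}{\delta\lambda_\pm}.
\end{equation}
With the abbreviations
\begin{equation}
\ve_\pm=\lambda_\pm/B_\pm,\qquad W=\,:\!\xi^2\!:+\frac1{4\pi}\ln(B_+B_-),
\end{equation}
our quantum supersymmetric constraint is
\begin{align}
\widehat G_\pm={}&\mp2\lambda_\pm'+\lambda_\pm A_\pm+B_\pm\eta_\pm+\sg_\pm
-\frac{\lambda_\pm B_\mp}{8\rho^2}\Big(W+2i\xi\chi_\mp\ve_\mp
\mp\frac{i}{2\pi}\ve_\mp\ve_\mp'\Big)\nonumber\\
&-\frac1{16\pi}\Big(4\ve_\pm''+\ve_\pm(\ln B_\pm)''
\pm2i\,\ve_\pm\ve_\pm'\ve_\pm''\Big).
\label{Ghat}
\end{align}
It differs from the normal ordered expression (\ref{Gpol}) only by the terms with
a factor $1/\pi$. These are local, of order $\hbar$, and built from $X$ and
$\lambda$ alone. After smearing, (\ref{Ghat}) maps smooth $\D$--valued wave
functions to $\D'$--valued ones. We shall extend it by continuity to a class that
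contains the solutions.

\subsubsection{The dependence on $\lambda$}

Let
\begin{equation}
R=\exp(\Gamma_++\Gamma_-),\qquad
\Gamma_\pm=\oint\big(\ve_\pm\sg_\pm\mp\ve_\pm\lambda_\pm'\big).
\label{R}
\end{equation}
The two exponents commute. The series $R$ and $R^{-1}$ act on both $\D$ and $\D'$.
We also introduce operators that do not contain $\lambda$ or $\eta$,
\begin{equation}
\T_\pm=-B_\pm A_\pm\pm B_\pm'+\st_\pm+\frac{(\ln B_\pm)''}{16\pi}
+\frac{B_+B_-}{8\rho^2}\,W .
\label{T}
\end{equation}
We claim that
\begin{equation}
\widehat G_\pm=R\,\big(B_\pm\eta_\pm-\ve_\pm\T_\pm\big)R^{-1}.
\label{key}
\end{equation}

To prove this, take the $+$ sector and drop its index. We use (\ref{svir}), the
identity $\ve^2=0$, and
$[A(\theta_1),B(\theta_2)]=-2i\delta'(\theta_1-\theta_2)$. They give
\begin{gather}
[\Gamma,B\eta]=\sg-2\lambda'+B'\ve,\qquad
[\Gamma,\sg]=2\ve\st-\frac{\ve''}{2\pi},\qquad
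[\Gamma,\ve\st]=-3i\ve\ve'\sg,\nonumber\\
[\Gamma,\ve\ve'\sg]=-\frac{\ve\ve'\ve''}{2\pi},\qquad
[\Gamma,\lambda A]=-2i\ve\ve'\sg .
\end{gather}
All these operators commute with $\Gamma_-$. The commutator series therefore
terminate:
\begin{align}
R\,B\eta\,R^{-1}&=B\eta+\sg-2\lambda'+B'\ve+\ve\st-\frac{\ve''}{4\pi}
-i\ve\ve'\sg+\frac{i}{8\pi}\ve\ve'\ve'',\label{c1}\\
R\,\ve\st\,R^{-1}&=\ve\st-3i\ve\ve'\sg+\frac{3i}{4\pi}\ve\ve'\ve'',\label{c2}\\
R\,\lambda A\,R^{-1}&=\lambda A-2i\ve\ve'\sg+\frac{i}{2\pi}\ve\ve'\ve''.
\label{c3}
\end{align}
For the term that couples the two sectors we need
\begin{equation}
[\Gamma_\pm,W]=2i\xi\chi_\pm\ve_\pm,\qquad
[\Gamma_\pm,2i\xi\chi_\pm\ve_\pm]=\pm\frac i\pi\,\ve_\pm\ve_\pm' .
\end{equation}
In the second commutator the single contractions vanish because $\ve_\pm^2=0$. The
double contraction follows from
$\langle J_+(\theta)\xi(0)\rangle\sim-1/[2\pi(\theta-i0)]$ and
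$\langle\chi_+(\theta)\chi_+(0)\rangle\sim1/[2\pi i(\theta-i0)]$. Since
$\lambda_+\ve_+=0$, we obtain
\begin{equation}
R\,\lambda_+W\,R^{-1}=\lambda_+\Big(W+2i\xi\chi_-\ve_-
-\frac i{2\pi}\ve_-\ve_-'\Big).
\label{c4}
\end{equation}
In the combination $(\ref{c1})-(\ref{c2})+(\ref{c3})$ the terms $\ve\st$ and
$\ve\ve'\sg$ cancel, and $\ve\ve'\ve''$ has the coefficient $-i/8\pi$. Adding the
remaining terms of $-\ve\T$, with (\ref{c4}), gives (\ref{Ghat}). This proves
(\ref{key}).

We shall see below that the smeared field $W$ maps $\D$ continuously into $\F$. By
duality it maps $\F$ into $\D'$. We call $\Psi=R\psi$ \emph{admissible} if the
coefficients of $\psi$ are continuous $\F$--valued functions of $X$ whose scalar
products with vectors of $\D$ are continuously differentiable. This is our
normalizability condition. Equation (\ref{key}) extends $\widehat G_\pm$ by
continuity to all admissible wave functions.

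Suppose now that $\widehat G_\pm R\psi=0$. Multiply
$(B_\pm\eta_\pm-\ve_\pm\T_\pm)\psi=0$ by $\ve_\pm$ and integrate. The result is
$\oint\lambda_\pm\,\delta\psi/\delta\lambda_\pm=0$, so $\psi$ has degree zero in
$\lambda$. Consequently
\begin{equation}
\widehat G_\pm R\psi=0\quad\Longleftrightarrow\quad
\psi=\psi[X]\ \ \text{and}\ \ \T_\pm\psi=0 .
\label{red}
\end{equation}

\subsubsection{The dependence on the slice}

The equations $\T_\pm\psi=0$ state that $i\,\delta\psi=(h_0+h_1)\psi$ for every
variation $\delta X$, where
\begin{align}
h_0&=\sum_\pm\oint\frac{\delta X^\pm}{2B_\pm}
\Big(\st_\pm\pm B_\pm'+\frac{(\ln B_\pm)''}{16\pi}\Big),\nonumber\\
h_1&=\oint FW,\qquad F=\frac{B_-\delta X^++B_+\delta X^-}{16\rho^2}.
\label{TS}
\end{align}
We integrate them in four steps.

\emph{(a) The massless part.} This step follows \cite{kuc,tv,bjl}. Let $\T^0$ be
$\T_+$ without the term $W$. The vector field $\oint fB\,\delta/\delta X^+$ changes
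$B$ by $(fB)'$, and hence $\ln B$ by $f(\ln B)'+f'$. The logarithmic term of $\T^0$
thus produces the central term $(8\pi)^{-1}\oint gf'''$ in
$\frac i2[\T^0[f],\T^0[g]]$. It cancels the central term of (\ref{svir}), so that
\begin{equation}
\tfrac i2\big[\T^0[f],\T^0[g]\big]=\T^0[f'g-fg'].
\end{equation}
The vector fields $-BA$ obey the same relation, and those of the two sectors span
all variations of $X$. The two sectors commute. Hence the connection $h_0$ is flat.

The operators $\st_\pm[f]$ satisfy the linear energy bounds
\begin{equation}
\|N^k\st[f]\varphi\|+\|N^k[N,\st[f]]\varphi\|\le C_k(f)\,\|N^{k+1}\varphi\| ,
\end{equation}
where the $C_k$ are continuous seminorms on smooth functions. Under such bounds
the Schr\"odinger equation along a smooth path has a unitary propagator, which
preserves $\D$ and depends smoothly on the path \cite{gw,tl}. By flatness and
convexity we obtain unitaries $U_0[X]$ with $U_0[X_0]=1$ and
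$i\,\delta U_0=h_0U_0$ on $\D$.

\emph{(b) The interaction picture.} The Heisenberg equations of $h_0$ give
$U_0^{-1}\xi(\theta)U_0=\xi_0(X(\theta))$, where $\xi_0$ is the free massless field
on the cylinder. Let $\Delta X^\pm=X^\pm(\theta_1)-X^\pm(\theta_2)$. The
definition of $W$ is equivalent to
\begin{equation}
W(\theta_1)=\lim_{\theta_2\to\theta_1}\Big[\xi(\theta_1)\xi(\theta_2)
+\frac1{4\pi}\ln|\Delta X^+\Delta X^-|\Big].
\end{equation}
The subtraction depends only on the two spacetime points. It follows that
\begin{equation}
V:=U_0^{-1}h_1U_0=\oint F\,W_0(X(\theta)),\qquad
W_0=\,:\!\xi_0^2\!:+\frac1{2\pi}\ln\frac{\ell}{2\pi}.
\end{equation}

Let $V^L$ be obtained by keeping only the modes $n\le L$ of $\xi_0$. It is
quadratic in creation and annihilation operators, among which we count those of an
oscillator for $(q,p_q)$. Its kernel $k_L$ satisfies, for $L<L'$,
\begin{gather}
\|k_{L'}-k_L\|_{\rm HS}^2=\oint\!\!\oint F(\theta_1)F(\theta_2)\,
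\big(D_{L'}^2-D_L^2\big),\nonumber\\
D_L=D_0+\sum_\pm\sum_{n=1}^{L}\frac{\cos(2\pi n\,\Delta X^\pm/\ell)}{2\pi n},
\end{gather}
where $D_0$ is the smooth contribution of the zero mode. Since $X^{\pm\prime}$
never vanishes, the series converges in $L^2(S^1\times S^1)$, locally uniformly in
$X$. Therefore $k_L$ converges in the Hilbert--Schmidt norm.

Let $\mathcal N$ be one plus the number of bosons, and put
$|\varphi|_k=\|\mathcal N^k\varphi\|$. The usual bounds on creation and
annihilation operators now give
\begin{equation}
|V^L\varphi|_k+|[\mathcal N,V^L]\varphi|_k\le C_k|\varphi|_{k+1},\qquad
|(V-V^L)\varphi|_k\le o(1)\,|\varphi|_{k+1},
\label{bounds}
\end{equation}
with $C_k$ independent of $L$. At $X=X_0$, with arbitrary smooth $F$, this also
proves the mapping property of $W$ used above.

\emph{(c) Existence.} Let $X(b)$ be a smooth family of slices, and set
$X(a,b)=X_0+a(X(b)-X_0)$. Denote by $V_a$ and $V_b$ the operators $V$ for the two
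tangent directions. Let $\varphi^L$ solve $i\partial_a\varphi^L=V^L_a\varphi^L$
with initial value $\varphi\in\D$. This is a quadratic system with finitely many
degrees of freedom. By (\ref{bounds}) and Gronwall's inequality, each
$|\varphi^L|_k$ is bounded uniformly in $L$. Duhamel's formula then shows that
$\varphi^L$ converges in all these norms. The same holds for the backward
evolution, so the limit at $a=1$ defines a unitary operator $U_1[X]$.

It remains to check the equation in the direction $b$. The expression
$B_-\delta X^++B_+\delta X^-$ is proportional to the area swept out by the slice.
Thus $V^L$ is the variation of a spacetime integral, and
$\partial_aV^L_b=\partial_bV^L_a$. The vector $E^L=(i\partial_b-V_b^L)\varphi^L$
vanishes at $a=0$ and obeys
\begin{equation}
(i\partial_a-V_a^L)E^L=[V_a^L,V_b^L]\,\varphi^L .
\end{equation}
Now $[V_a,V_b]=0$, because both operators are limits, in the sense of
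(\ref{bounds}), of polynomials in the commuting fields $\xi_0$ on one slice. Hence
the right--hand side tends to zero, and so does $E^L$. We conclude that
$i\,\delta U_1=VU_1$ in every direction.

Put $U=U_0U_1$. For $\varphi\in\D$ we have
$\delta(U^{-1}\varphi)=iU^{-1}(h_0+h_1)\varphi$. By duality, for every smooth
$\F$--valued function $\Phi$ of the slice,
\begin{equation}
\T_\pm\,U\Phi=-U\,B_\pm A_\pm\Phi .
\label{inter}
\end{equation}
In particular $U\psi_0$ solves $\T_\pm\psi=0$ for every $\psi_0\in\F$.

\emph{(d) Uniqueness.} Let $\psi$ be an admissible solution and
$\psi_I=U_0^{-1}\psi$. Then
$i\,\delta\langle\varphi,\psi_I\rangle=\langle V\varphi,\psi_I\rangle$ for
$\varphi\in\D$. By (\ref{bounds}) this extends to all $\varphi$ with
$|\varphi|_1<\infty$. It follows that $\langle U_1\varphi,\psi_I\rangle$ is
constant for every $\varphi\in\D$. Therefore $\psi=U\psi_0$, with
$\psi_0=\psi[X_0]$.

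\subsubsection{The algebra and its solutions}

We still have to impose (\ref{shift}). When $X_0$ is shifted, $h_1=0$ and
$h_0=(2\pi/\ell)\Pm\,\delta c$. Shift invariance therefore requires
$\Pm\psi_0=0$. Conversely, suppose that $\Pm\psi_0=0$. The equations (\ref{TS}) are
invariant under shifts, so $U\psi_0$ and its shift are solutions with the same
value at $X_0$. By (d) they coincide.

Finally, (\ref{key}) and (\ref{inter}) combine into
\begin{equation}
\widehat G_\pm\,RU\Phi=RU\,\big(\lambda_\pm A_\pm+B_\pm\eta_\pm\big)\Phi ,
\label{triv}
\end{equation}
for every $\Phi[X,\lambda]$ with smooth $\F$--valued coefficients. The wave
functions $RU\Phi$ thus form an invariant domain for the constraints. On it, the
constraints have the same algebra as the operators in the bracket. When smeared
with a commuting spinor $\zeta$, these are the odd vector fields
\begin{equation}
X^\pm\mapsto2i\zeta\lambda_\pm,\qquad \lambda_\pm\mapsto-\zeta B_\pm .
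\end{equation}
Two of them in opposite sectors anticommute. In the same sector their
anticommutator is $\mp4i$ times the Lie derivative along
$\zeta_1\zeta_2\,\partial_\theta$, where $X^\pm$ has weight $0$ and $\lambda_\pm$
has weight $1/2$. This is the super--Virasoro algebra without central term. We
define the quantum Hamiltonian and diffeomorphism constraints by
$\{\widehat G_\pm[\zeta_1],\widehat G_\pm[\zeta_2]\}
=2\widehat T_\pm[\zeta_1\zeta_2]$. We have then proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{For every $\ell>0$ and both spin structures on
the circle, the local constraints $\widehat G_\pm$ and $\widehat T_\pm$ of the
polarized model form two commuting super--Virasoro algebras with zero central
charge. The admissible wave functions that satisfy all these constraints and
(\ref{shift}) are exactly
\begin{equation}
\Psi[X,\lambda]=R[X,\lambda]\,U[X]\,\psi_0,\qquad \psi_0\in\F,\quad\Pm\psi_0=0 .
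\label{states}
\end{equation}
The Fock product $\langle\Psi_1[X,0],\Psi_2[X,0]\rangle$ of two solutions is
positive definite and independent of the slice $X$.}
\medskip

Including $\ell$, the physical Hilbert space is $L^2(\mathbb R_+)\otimes\ker\Pm$.
Any set of gravitons and gravitini with zero total momentum gives a physical
state. On the slices $\rho=t$, $r=0$, the states (\ref{states}) obey
\begin{equation}
i\partial_t\psi=\oint\Big[\frac\pi\ell(\st_++\st_-)
+\frac{\ell}{16\pi t^2}W\Big]\psi .
\end{equation}
Up to a multiple of the identity, this is the Hamiltonian of a scalar field of
mass $1/2t$ and a free Majorana field. The gauge fixed quantization of \cite{ccm}
is thus recovered, and each of its states extends uniquely to all slices.

\subsection{The unpolarized model}

Now $P$ and $Q$ interact, and we use a Heisenberg picture in the sense of
\cite{kuc,hk}. We return to the variables of (\ref{theta}) and (\ref{emb}).
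Classical fields take values in an arbitrary finitely generated Grassmann algebra,
and inequalities refer to their parts of degree zero. Write
\begin{equation}
\mathsf y=(X^\pm,\lambda,\lambda^\dagger),\qquad
\mathsf z=(\ell,\bar\gamma,P,\pi_P,Q,\pi_Q,\chi,\chi^\dagger).
\end{equation}
The momenta $\pi_{\mathsf y}$ are constant multiples of $A_\pm$, $\eta^\dagger$ and
$\eta$. Let $\mathsf y_0$ be the point $X=X_0$, $\lambda=0$.

\subsubsection{Abelian constraints}

In (\ref{Ggen}) and (\ref{Tgen}) the momenta $\eta_\pm$ and $A_\pm$ occur with the
invertible coefficient $B_\pm$. Every other occurrence of $\pi_{\mathsf y}$ carries
a nilpotent factor. The constraints can therefore be solved by an iteration that
terminates, and they are equivalent to
\begin{equation}
\mathcal C=\pi_{\mathsf y}+h(\mathsf y,\mathsf z)=0 .
\end{equation}
The Poisson brackets of the $\mathcal C$ vanish on the constraint surface and do
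not depend on $\pi_{\mathsf y}$. Hence they vanish identically \cite{ht}. In other
words, $h$ is a flat Hamiltonian connection over the convex space of the
$\mathsf y$.

We must show that its parallel transport exists along the whole segment from any
$\mathsf y$ to $\mathsf y_0$. Expand the transport equations in the Grassmann
generators. In degree zero they state that $\mathsf m=(P,Q)$ is a map from the
cylinder to the hyperbolic plane $dP^2+e^{2P}dQ^2$ that satisfies
\begin{equation}
\nabla_\mp\big(\sqrt t\,\partial_\pm\mathsf m\big)
=-\frac1{4t}\sqrt t\,\partial_\mp\mathsf m ,\qquad
\partial_\pm=\partial/\partial X^\pm .
\end{equation}
Along light rays, the norms of $\sqrt t\,\partial_\pm\mathsf m$ thus obey a linear
Gronwall inequality on every compact interval of $t>0$. The target is complete, so
$\mathsf m$ stays bounded in $C^1$. Smooth data on any slice therefore have a
smooth development for all $t>0$, as in Moncrief's theorem \cite{mon}.

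In each higher degree the equations are linear in the unknown components, with
sources built from components of lower degree. For the bosonic components, the
linear operator is the linearization of the above wave equation. For the fermionic
components, it comes from the part of $h$ that is quadratic in $\chi$ at
$\lambda=0$.

This part has a simple form. Up to total derivatives, the only quadratic terms with
a differentiated gravitino are $\epsilon^{ijk}\psi_i^\dagger\partial_j\psi_k$ in
the Hamiltonian constraint and $\varpi_c\phi_c'$ in the diffeomorphism constraint.
At $\lambda=0$ they reduce to multiples of $\chi^\dagger\sigma_3\chi'$ and
$\chi^\dagger\chi'$. The substitution $\eta_\pm=-Z_\pm\chi_\pm/B_\pm$ adds no
derivatives of $\chi$. Along a path with parameter $a$, the fermionic equation
therefore reads $\partial_a\chi_\pm=c_\pm\chi_\pm'+\dots$, with smooth real $c_\pm$
and algebraic linear terms.

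Both linear systems are hyperbolic with smooth coefficients, and so have global
smooth solutions. The variable $\ell$ is constant and $\bar\gamma$ follows by a
quadrature. By induction on the degree, the transport exists in both directions.

Let $\mathsf z_0(\mathsf y,\mathsf z)$ be the result of transporting $\mathsf z$
to $\mathsf y_0$. The symplectic form is
\begin{equation}
\delta\mathcal C\wedge\delta\mathsf y
+\big(\omega_{\mathsf z}-\delta h\wedge\delta\mathsf y\big),
\end{equation}
where $\omega_{\mathsf z}$ is the symplectic form of the $\mathsf z$. The bracket
is closed, and by flatness it annihilates the directions of transport. It
therefore equals $\omega_{\mathsf z_0}$. Hence $(\mathsf y,\mathcal C,\mathsf z_0)$
are global canonical variables.

The constraint (\ref{shift}) commutes with the $\mathcal C$, so on the constraint
surface it can be evaluated at $\mathsf y_0$. There the integrated diffeomorphism
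constraint turns it into $\Pm(\mathsf z_0)=0$, where $\Pm$ now denotes the
generator of rigid translations of $\mathsf z_0$ in $\theta$.

\subsubsection{The Hilbert space}

Unimodular linear changes of $(x,y)$ form a symmetry group $SL(2,\mathbb R)$ of the
model. They fix $\mathsf y_0$, so they act on $\mathsf z_0$ as they do on
$\mathsf z$. We choose canonical coordinates in which this action can be quantized.

Let $\mathcal V(\theta)$ be the unimodular triangular matrix of the frame
$\rho^{-1/2}(e^1,e^2)$. It defines a loop in the hyperbolic plane
$SO(2)\backslash SL(2,\mathbb R)$. The integral of the squared distance from a
point to this loop is proper and strongly convex. The loop therefore has a unique
centre of mass, which depends smoothly on it \cite{kar}. We represent this centre
by an element $g$ of the double cover $\widetilde G$ of $SL(2,\mathbb R)$, to which
the triangular matrices lift uniquely. The polar decomposition of
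$\mathcal Vg^{-1}$ gives
\begin{equation}
\mathcal V(\theta)=o(\theta)\,e^{Y(\theta)}g,\qquad \oint Y=0,\qquad
\hat\chi=o^{-1}\chi .
\end{equation}
Here $Y$ is symmetric and traceless, and $o(\theta)\in{\rm Spin}(2)$. The condition
$\oint Y=0$ is the equation of the centre of mass.

Conversely, every triple $(g,Y,\hat\chi)$ with $\oint Y=0$ determines
$(P,Q,\chi)$. The only redundancy is a constant ${\rm Spin}(2)$ rotation, which
multiplies $g$ from the left and acts on $Y$ and $\hat\chi$ with helicities $\pm2$
and $\pm3/2$. The substitution $\chi=o\hat\chi$ adds to $\Theta$ a fermion bilinear
times a one--form on configuration space, which we absorb in the momenta. Thus the
space of the $\mathsf z_0$ is the symplectic quotient by ${\rm Spin}(2)$ of a
product of three factors: $T^*\mathbb R_+$, $T^*\widetilde G$, and the linear phase
space of $Y$ and $\hat\chi$.

In these variables the symmetry acts by right multiplication of $g$ alone.
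Translations in $\theta$ fix $g$ and act linearly on $Y$ and $\hat\chi$. We
represent $Y$ and $\hat\chi$ on their massless Fock space, where $\Pm$ is again the
difference of the oscillator levels. The constraints $\mathcal C$ become
derivatives with respect to $\mathsf y$. They commute or anticommute exactly, and
their solutions are the wave functions independent of $\mathsf y$. The two
remaining conditions, $\Pm=0$ and ${\rm Spin}(2)$ invariance, select the invariant
vectors of two commuting circle groups. This gives the following.

\medskip
\noindent\textbf{Result 2.} \emph{On the whole expanding sector of the unpolarized
model, and to all orders in the gravitino, there is a canonical transformation
after which the local constraints are equivalent to the vanishing of the momenta
conjugate to $(X^\pm,\lambda,\lambda^\dagger)$. In the representation just
described, the solutions of all constraints form the Hilbert space
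\begin{equation}
\mathcal H=L^2(\mathbb R_+)\otimes\bigoplus_{j\in\frac12\mathbb Z}
L^2(\widetilde G)_{-j}\otimes(\ker\Pm)_j ,
\end{equation}
where the subscripts denote ${\rm Spin}(2)$ weights. The group $\widetilde G$ acts
unitarily on $\mathcal H$ by right translations.}
\medskip

All the spaces $L^2(\widetilde G)_{-j}$ are nonzero. Hence every Fock state of zero
total momentum, with both polarizations of the graviton and of the gravitino,
occurs in $\mathcal H$.

%**************************************************
\section{Concluding remarks}

We have shown that $N=1$ supergravity has physical states on the Gowdy $T^3$
midisuperspace in a much stronger sense than that of \cite{mckl}. The constraints
hold at each point, no mode is discarded, and the states have a positive norm. In
the polarized model, the absence of anomalies is the operator identity
(\ref{triv}), and (\ref{states}) is the general normalizable solution.

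These results are compatible with the known obstructions. The fermionic Fock vacuum
is a filled Dirac sea, so our states do not have finite fermion number in the sense
of \cite{cfop}. The failure of unitarity in \cite{cv} concerns the unrescaled field
of cylindrical waves. For the field $\xi$, the departure from a massless theory is
a Wick square, whose kernel is Hilbert--Schmidt on every slice.

Result 2 is weaker than Result 1. It quantizes constraints that are classically
equivalent to (\ref{Ggen}) and (\ref{Tgen}), and it involves a choice of reference
slice and of canonical coordinates. We have not shown that different choices are
unitarily related, nor that the metric functions on other slices are operators on
$\mathcal H$. That would require the construction of an interacting sigma model
with a time--dependent coupling. Both results concern the theory reduced before
quantization, with the Lorentz constraint solved classically. We draw no conclusion
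about the singularity at $\rho=0$.

\end{document}
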